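\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{propletter}[theoremletter]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Unbounded Volume for Constant $Q$-Curvature]{Unbounded Volume for Constant $Q$-Curvature\\ in Every Dimension $n\ge5$}
\author{Claude}
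\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^n,g_0)$ be a closed manifold which is conformal to a metric of positive $Q$-curvature. Suppose that $n\ge25$, or that $n\ge5$ and the Paneitz operator of $g_0$ violates the maximum principle. We show that for every $\alpha<1$ there are smooth metrics, arbitrarily $C^{1,\alpha}$-close to $g_0$, whose conformal class contains metrics of constant $Q$-curvature $n(n^2-4)/8$ and arbitrarily large volume. We deduce that such conformal classes exist on every closed manifold of dimension $n\ge5$. This improves a theorem of Caju and Silva Santos, which requires $n\ge25$ and a positive Yamabe invariant. In low dimensions the solutions are built by attaching pairs of bubbles at zeros of a nonnegative solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n\ge5$. The $Q$-curvature and the Paneitz operator of a metric $g$ on $M$ are
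\begin{align*}
Q_g&=-\frac{\Delta_gR_g}{2(n-1)}+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}R_g^2-\frac{2}{(n-2)^2}|\Ric_g|^2,\\
P_gu&=\Delta_g^2u+\dv_g\big(a(n)\Ric_g(\nabla u,\cdot)-b(n)R_g\,du\big)+\frac{n-4}2Q_gu,
\end{align*}
where $a(n)=\frac4{n-2}$ and $b(n)=\frac{(n-2)^2+4}{2(n-1)(n-2)}$. Put $p=\frac{n+4}{n-4}$. The metric $u^{4/(n-4)}g$ has $Q$-curvature $\frac2{n-4}u^{-p}P_gu$. Hence, up to a fixed scaling, the set
\[
\mathfrak M_g=\{\overline g\in[g]:Q_{\overline g}=n(n^2-4)/8\}
\]
corresponds to the positive solutions of $P_gu=u^p$.

Most of what is known about this equation rests on positivity. We say that $P_g$ \emph{satisfies the maximum principle} if $P_gw\ge0$ implies $w\ge0$ for smooth $w$. Equivalently, $P_g$ is invertible and its Green function is nonnegative. Let $Y(M,g)$ be the Yamabe invariant, and let $Y_4(M,g)$ be its fourth-order analogue, which has the sign of the first eigenvalue of $P_g$. If $Y(M,g)>0$ and $Q_g>0$, then the maximum principle holds and $\mathfrak M_g\neq\emptyset$, by work of Gursky and Malchiodi \cite{GM} and Hang and Yang \cite{HY}. If $Y(M,g)>0$, then $[g]$ contains a metric of positive scalar curvature whose $Q$-curvature has the sign of $Y_4(M,g)$; see Hang \cite[Theorem 0.1]{Ha}, who builds on \cite{GHL,Li}. Much less is known when $Y(M,g)<0$.

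\subsection{Compactness for \texorpdfstring{$Q$}{Q}-curvature and the main results}

Wei and Zhao \cite{WZ} found a nonround conformal class on $\Sn$, for each $n\ge25$, for which $\mathfrak M_g$ is not compact. In the other direction, Li and Xiong \cite{LX} proved that the volume is bounded on $\mathfrak M_g$ when $n\le9$ and $P_g$ has a positive Green function. Gong, Kim and Wei \cite[Theorem 1.1]{GKW1} proved that $\mathfrak M_g$ is compact when $n\le24$, $Y(M,g)>0$, $Q_g>0$ and $[g]$ is not the round class. They have since found the critical dimension for the GJMS operators of every order, assuming a positive Green function and positive mass \cite{GKW2,GKW3}.

Let $\mathcal M^\infty$ be the set of smooth metrics $g$ on $M$ for which the volume is unbounded on $\mathfrak M_g$. On $\mathfrak M_g$ the normalized total $Q$-curvature is a constant multiple of $\Vol^{4/n}$, so this is the same as unbounded energy. The result closest to ours is due to Caju and Silva Santos \cite[Theorem A]{CS}: if $n\ge25$, $Y(M,g_0)>0$ and $Y_4(M,g_0)>0$, then $g_0$ is a $C^1$-limit of metrics in $\mathcal M^\infty$.

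Let $\mathcal M^+$ be the set of smooth metrics conformal to a metric of positive $Q$-curvature. It contains $\mathcal M^\infty$, and it contains the metrics $g_0$ considered in \cite{CS}.

\begin{theoremletter}\label{thmA}
Let $n\ge5$ and $g_0\in\mathcal M^+$. Assume one of the following:
\begin{enumerate}
\item[(i)] $P_{g_0}$ does not satisfy the maximum principle;
\item[(ii)] $n\ge25$.
\end{enumerate}
Then for every $\alpha\in(0,1)$ and $\varepsilon>0$ there are a smooth metric $g$ with $\|g-g_0\|_{C^{1,\alpha}}<\varepsilon$ and a sequence $\overline g_k\in\mathfrak M_g$ with $\Vol(M,\overline g_k)\to\infty$.
\end{theoremletter}

For $n\ge25$ the sets $\mathcal M^\infty$ and $\mathcal M^+$ therefore have the same closure, in $C^1$ and in $C^{1,\alpha}$. As observed in \cite{CS}, approximation in $C^2$ is in general impossible. Case (i) has no counterpart in \cite{CS}, and we show that it occurs on every manifold.

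\begin{theoremletter}\label{thmB}
Every closed connected manifold of dimension $n\ge5$ carries a smooth conformal class which contains metrics of constant $Q$-curvature $n(n^2-4)/8$ and arbitrarily large volume.
\end{theoremletter}

Thus the threshold $n=25$ depends on the positivity assumptions in the compactness theorems. We know of no earlier example of noncompactness for $n\le24$ other than the round sphere. We also have not found in the literature the weaker fact, contained in Theorem \ref{thmB}, that positive $Q$-curvature has no topological obstruction for $n\ge5$.

The hypotheses of Theorem \ref{thmA} cannot be omitted.

\begin{propletter}\label{propC}
Suppose that $Y(M,g_0)>0$, and that $n\le24$ or $Y_4(M,g_0)<0$. Then $g_0$ is not a $C^1$-limit of metrics in $\mathcal M^\infty$.
\end{propletter}

Among the metrics $g_0\in\mathcal M^+$, we leave undecided those with $n\le24$ and $Y(M,g_0)<0$ for which the maximum principle holds.

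\subsection{Background on the Yamabe problem}

For constant scalar curvature, compactness holds outside the round class for $n\le24$ \cite{KMS} and fails for $n\ge25$ \cite{Br,BM}. Examples with unbounded volume for $n\ge25$ are due to Marques \cite{Ma}, whose method is adapted in \cite{CS}, and to Gong and Li \cite{GL}. In that problem a nonnegative solution with a zero vanishes identically. For the Paneitz operator it need not, and this is the source of case (i).

\subsection{Strategy of the proof}

Suppose that a solution has a nondegenerate minimum which is slightly negative. We show that a pair of bubbles can fill this well and restore positivity, and that this can be done in two ways, with different total masses.

To repeat the operation we work with a nonnegative solution having a very degenerate zero $o$. A small change of the metric creates a well near $o$ and makes the zero at $o$ still more degenerate. The lighter pair of bubbles then gives a new solution of the same kind, with larger volume. The heavier pair gives, for the same metric, a solution which is positive everywhere. It is nondegenerate, so it survives all later steps. The first degenerate zero is obtained from the failure of the maximum principle, with the help of a rapidly oscillating perturbation of the metric.

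Several ingredients have precedents. Oscillations that lower a curvature quantity are familiar from \cite{Bu,Lo}. Our compactly supported deformations are in the spirit of \cite{Co} and of the algebraic solution of underdetermined equations in \cite{Gr}. For clusters of bubbles in perturbations of the Yamabe equation, see \cite{PV}. A related local phenomenon appears in \cite{WYY}, where a positive solution of $\Delta^2u=u^p$ with a nonremovable singularity and lower limit zero is constructed. Case (ii) follows the scheme of \cite{Br,Ma,CS} and uses the main computation of \cite{WZ}, which is not needed for Theorem \ref{thmB}.

\subsection{Organization of the paper}

Section \ref{s2} contains preliminaries, including the example behind Theorem \ref{thmB}. In Section \ref{s3} we attach pairs of bubbles. In Section \ref{s4} we produce the first degenerate zero, and in Section \ref{s5} we carry out the inductive step. Section \ref{s6} treats $n\ge25$. The main results are proved in Section \ref{s7}.

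\section{Preliminaries}\label{s2}

We set $\sigma=n-4$, $f(u)=|u|^{p-1}u$ and $\mathcal I(u)=\int_M|u|^{p+1}dv_g$, and we study
\begin{equation}\label{eq}
P_gu=f(u).
\end{equation}
Positive solutions are smooth, and $g\in\mathcal M^\infty$ if and only if $\mathcal I$ is unbounded on them. A solution is \emph{nondegenerate} if $P_g-f'(u)$ is invertible. For $P_g$ plus a bounded potential, invertibility from $W^{2,s}$ to $W^{-2,s}$ does not depend on $s\in(1,\infty)$. We fix $q>n$, so that $W^{2,q}\subset C^1$ and $W^{4,q}\subset C^3$ compactly.

Let $\Phi=\gamma_n|x|^{-\sigma}$ be the fundamental solution of $\Delta^2$. Let $U=\alpha_n(1+|y|^2)^{-\sigma/2}$ solve $\Delta^2U=U^p$, and put $U_{\xi,\mu}=\mu^{-\sigma/2}U((\cdot-\xi)/\mu)$. If $\pi:\R^n\to\Sn$ is the inverse stereographic projection, then
\begin{equation}\label{sphere}
\Delta^2(U\,\varphi\circ\pi)=U^p\,(\mathsf P\varphi)\circ\pi ,
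\end{equation}
where $\mathsf P$ is the Paneitz operator of $\Sn$, normalized by $\mathsf P1=1$. The kernel of $\mathsf P-p$ is spanned by the coordinate functions $\omega_0,\dots,\omega_n$.

\subsection{Changes of the metric}

In the bilinear form of $P_g$, write the term containing $\Delta_gR_g$ as a multiple of $\int R_g\Delta_g(u\phi)$. The form then involves only two derivatives of $g$. So $P_g:W^{2,s}\to W^{-2,s}$ depends continuously on $g\in C^2$. In particular, nondegenerate positive solutions persist under $C^2$-small changes of $g$.

\begin{lemma}\label{conv}
Let $g_j$ be bounded in $C^2$ and converge to $g$ in $C^1$. Suppose that $R_{g_j}\to R_g$ in $L^q$ and that $\frac{\sigma}{(n-2)^2}(|\Ric_{g_j}|^2-|\Ric_g|^2)\rightharpoonup\Lambda$ weakly$^*$ in $L^\infty$. Then $P_{g_j}\to P_g-\Lambda$ in the norm of operators from $W^{2,q}$ to $W^{-2,q}$.
\end{lemma}

\begin{proof}
The coefficients of $\Delta_{g_j}$ converge uniformly, and $R_{g_j}$ converges in every $L^s$ with $s<\infty$. By the H\"older and Sobolev inequalities, the terms of the bilinear form not containing $\Ric$ converge in norm. Next, $\Ric_{g_j}\rightharpoonup\Ric_g$ weakly$^*$. As $u$ and $\phi$ range over the unit balls of $W^{2,q}$ and $W^{2,q'}$, the products $u\phi$ and $du\otimes d\phi$ form precompact subsets of $L^1$. So weak$^*$ convergence suffices for the other two terms.
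\end{proof}

In normal coordinates of $g_0$ at a point, consider
\begin{equation}\label{flat}
g^r=\chi(x/r)g_{\rm euc}+(1-\chi(x/r))g_0,\qquad \chi\in C_c^\infty(B_3),\quad 0\le\chi\le1,\quad\chi=1\text{ on }B_2.
\end{equation}
As $r\to0$, these metrics are bounded in $C^2$ and converge to $g_0$ in $C^{1,\alpha}$. Lemma \ref{conv} gives $P_{g^r}\to P_{g_0}$.

\begin{proposition}\label{osc}
Let $g$ be smooth, and let $\Lambda\ge0$ be a bounded function vanishing on a ball $B$. There are smooth metrics $g_j\to g$ in $C^{1,\alpha}$, equal to $g$ on $B$ and with $dv_{g_j}=dv_g$, such that $P_{g_j}\to P_g-\Lambda$ in the above norm.
\end{proposition}

\begin{proof}
Multiplication by $\Lambda$ has norm at most $C\|\Lambda\|_{L^q}$. By a diagonal argument, we may assume that $\Lambda$ is a finite sum of squares of smooth functions with disjoint supports, each in a coordinate ball disjoint from $B$. On such a ball choose a trace-free symmetric tensor $S$ with $|S|=1$ and $S(\nabla x_1,\cdot)=0$. For a compactly supported $a$, put $g_j=g\exp(j^{-2}a\cos(jx_1)S)$. These metrics are bounded in $C^2$, they converge to $g$ in $C^{1,\alpha}$, and
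\[
\Ric_{g_j}=\Ric_g+\tfrac12a|\nabla x_1|^2\cos(jx_1)S+O(1/j),\qquad R_{g_j}=R_g+O(1/j).
\]
Hence $|\Ric_{g_j}|^2-|\Ric_g|^2\rightharpoonup\frac18a^2|\nabla x_1|^4$. Choose $a$ accordingly on each ball and apply Lemma \ref{conv}.
\end{proof}

\subsection{The maximum principle}

Let $\Omega\subset M$ be open and nonempty. Composing a Morse function with a diffeomorphism, we find $\varphi$ whose critical points all lie in $\Omega$. Since $P_ge^{k\varphi}=(k^4|\nabla\varphi|^4+O(k^3))e^{k\varphi}$, for all large $k$ we have
\begin{equation}\label{morse}
P_ge^{k\varphi}\ge ck^4e^{k\varphi}\quad\text{outside a fixed compact subset of }\Omega .
\end{equation}

\begin{lemma}\label{strong}
Suppose that $P_g$ satisfies the maximum principle. If $u\in W^{4,q}$ and $P_gu$ is continuous, nonnegative and not identically zero, then $u>0$.
\end{lemma}

\begin{proof}
The Green function $G$ is nonnegative, so $u\ge0$. If $u(x_0)=0$, then $G(x_0,\cdot)$ vanishes on $\Omega=\{P_gu>0\}$. As $G(x_0,\cdot)$ is positive near its pole, $x_0\notin\Omega$. Take $\varphi$ as above with $\varphi(x_0)=0$. Then $d\varphi(x_0)\ne0$, and
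\[
1=\int_MG(x_0,\cdot)P_ge^{k\varphi}\ge ck^4\int_{\{\varphi\ge0\}}G(x_0,\cdot).
\]
The last integral is positive, and $k\to\infty$ gives a contradiction.
\end{proof}

\begin{proposition}\label{every}
On every $M$ there is a metric $g\in\mathcal M^+$ such that $P_g$ does not satisfy the maximum principle.
\end{proposition}

\begin{proof}
Let $N$ be a closed orientable hyperbolic three-manifold. By \cite{Hi}, $N$ embeds in $\R^5$. The normal bundle is an oriented plane bundle with zero Euler class, so it is trivial. Thus $N\times\R^{n-3}$ is diffeomorphic to an open subset of a coordinate ball of $M$. Let $g$ be any metric on $M$ which equals the product metric on $N\times B_{2L}$. There $R_g=-6$ and $|\Ric_g|^2=12$. On functions of the Euclidean variable $x$,
\[
P_g=\Delta^2+6b(n)\Delta+\frac\sigma2Q_g,\qquad Q_g=\frac{3(n-4)^2(3n-4)}{2(n-1)^2(n-2)^2}>0 .
\]
Let $\zeta(y)=\exp(-1/(1-|y|^2))$ on the unit ball, and let $v=\zeta(x/L)$, extended by zero to $M$. Both $\Delta\zeta$ and $\Delta^2\zeta$ are positive in the unit ball near its boundary. On the rest of the ball the term $\frac\sigma2Q_gv$ dominates once $L$ is large. So $P_gv>0$ on $\Omega=N\times B_L$, and $P_gv=0$ elsewhere.

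Since $v$ has zeros, Lemma \ref{strong} shows that the maximum principle fails. By \eqref{morse}, for large $k$ and then small $\epsilon>0$, the positive function $u=v+\epsilon e^{k\varphi}$ satisfies $P_gu>0$ on $M$.
\end{proof}

\subsection{A local expansion}

\begin{lemma}\label{taylor}
Let $k\ge0$ be an integer, and suppose that $|\varphi|\le1$ and $|\Delta^2\varphi|\le|y|^k$ in $B_1$. There is a unique polynomial $T\varphi$ of degree at most $k$ with $|\varphi-T\varphi|\le C|y|^{k+1}$ in $B_1$. It is biharmonic, and its coefficients are bounded by $C=C(n,k)$.
\end{lemma}

\begin{proof}
Write $\varphi=\Phi*F+\varphi_0$, with $F=1_{B_1}\Delta^2\varphi$ and $\varphi_0$ bounded and biharmonic. Subtract from $\Phi(y-z)$ its Taylor polynomial of degree $k$ in $y$, which is biharmonic. For $|z|>2|y|$ the remainder is $O(|y|^{k+1}|z|^{3-n-k})$, and its integral against $|z|^k$ is $O(|y|^{k+1})$. The region $|z|<2|y|$ contributes $O(|y|^{k+4})$. Finally, add the Taylor polynomial of $\varphi_0$.
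\end{proof}

\section{Two-bubble clusters}\label{s3}

\subsection{Balanced pairs}

Let $A$ be a symmetric matrix with eigenvalues $0<A_1<A_2<A_3\le\dots\le A_n$ and unit eigenvectors $\mathsf e_k$. Put $q_A(y)=\frac12y^TAy-1$. For $\theta=(a_1,a_2,y_1,y_2)$ with $a_i>0$ and $y_1\ne y_2$, define
\[
w_\theta=q_A+\sum_{i=1}^2a_i|y-y_i|^{-\sigma},\qquad J(\theta)=a_1a_2|y_1-y_2|^{-\sigma}+\sum_{i=1}^2a_iq_A(y_i).
\]
The regular parts $H_i=w_\theta-a_i|y-y_i|^{-\sigma}$ satisfy $\partial_{a_i}J=H_i(y_i)$ and $\partial_{y_i}J=a_i\nabla H_i(y_i)$. For $k\in\{1,2\}$, let $\theta^k$ be given by
\begin{equation}\label{theta}
y_1=-y_2=\rho\,\mathsf e_k,\qquad\rho^2=\frac{2\sigma}{nA_k},\qquad a_1=a_2=a:=\frac4n(2\rho)^\sigma .
\end{equation}

\begin{lemma}\label{pair}
Each $\theta^k$ is a nondegenerate critical point of $J$. There is $\vartheta=\vartheta(n)\in(0,1)$ such that $\inf w_{\theta^k}>0$ for $k=1,2$ whenever $A_1>\vartheta A_2$.
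\end{lemma}

\begin{proof}
By reflection symmetry we may treat each eigendirection separately. For $a_i=a(1+\alpha_i)$, $y_1=\rho(1+\eta_1)\mathsf e_k$ and $y_2=-\rho(1+\eta_2)\mathsf e_k$,
\[
\frac naJ=4(1+\alpha_1)(1+\alpha_2)\Big(1+\frac{\eta_1+\eta_2}2\Big)^{-\sigma}+\sum_i(1+\alpha_i)\big(\sigma(1+\eta_i)^2-n\big).
\]
The linear terms vanish. The quadratic part is $4\alpha^2-4\sigma\alpha\eta+2\sigma(\sigma+2)\eta^2$ on symmetric variations, and $-4\alpha^2+4\sigma\alpha\eta+2\sigma\eta^2$ on antisymmetric ones. Both forms are nondegenerate. For displacements $\eta_i\mathsf e_l$ with $l\neq k$, the Hessian of $J$ is $a[A_l(\eta_1^2+\eta_2^2)-\frac12A_k(\eta_1-\eta_2)^2]$. Its eigenvalues are $aA_l$ and $a(A_l-A_k)$, which are nonzero.

If $|y|=\rho\tau$, then $nw_{\theta^k}\ge8(\frac{1+\tau}2)^{-\sigma}+\vartheta\sigma\tau^2-n$. The convex function $4(\frac{1+\tau}2)^{-\sigma}+\sigma\tau^2-n$ has a double zero at $\tau=1$, so it is nonnegative. Hence the lower bound has a positive infimum for $\vartheta=1$, and also for $\vartheta$ close to $1$.
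\end{proof}

\subsection{Filling a well}

Let $g_*$ be a smooth metric which is Euclidean near a closed ball $\overline D$, and let $v_*$ be a nondegenerate solution of \eqref{eq} for $g_*$. Assume that $\nabla^2v_*>0$ on $\overline D$, that $v_*$ and $\nabla v_*$ vanish at $z\in D$, and that $A=\nabla^2v_*(z)$ satisfies $A_1<A_2<A_3$ and $A_1>\vartheta A_2$. Fix $\gamma>0$ with $2+\gamma<\min\{2p,n-2\}$. Given $z_j\to z$ and positive numbers $d_j\to0$, let
\[
\mathcal K_j=\{E\in L^\infty(M):E=0\text{ outside }D,\ \|E\|_\infty\le d_j^{2+\gamma}\}.
\]
Suppose that to each $E\in\mathcal K_j$ we assign a smooth metric $g_j(E)$, Euclidean on $D$, and a function $v_j(E)\in C^3(M)$ depending continuously on $E$, such that $P_{g_j(E)}v_j(E)=f(v_j(E))+E$. Suppose also that, uniformly in $E$,
\begin{equation}\label{well}
\begin{gathered}
g_j(E)\to g_*\text{ in }C^\infty,\qquad v_j(E)\to v_*\text{ in }C^3,\\
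v_j(E)(z_j)=-d_j^2+o(d_j^2),\qquad\nabla v_j(E)(z_j)=o(d_j).
\end{gathered}
\end{equation}

\begin{proposition}\label{cluster}
Let $k\in\{1,2\}$. For large $j$ there are $E_j\in\mathcal K_j$ and a nondegenerate solution $u_j$ of \eqref{eq} for the metric $g_j(E_j)$ such that:
\begin{enumerate}
\item[(a)] $u_j>0$ on $\overline D$, and $u_j=v_j(E_j)$ outside $D$;
\item[(b)] $\liminf\mathcal I(u_j)\ge\mathcal I(v_*)+2\int_{\R^n}U^{p+1}$;
\item[(c)] if $K$ is large and $D_j=B_{Kd_j}(z_j)$, then for a constant $c(n)>0$,
\[
\sup_{M\setminus D_j}|u_j-v_*|\to0,\qquad d_j^{2-n}\int_{D_j}f(u_j)\to c(n)A_k^{-\sigma/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the ansatz.} Write $d=d_j$, and let $\theta$ range over a small fixed ball centered at $\theta^k$. Set
\[
\xi_i=z_j+dy_i,\qquad\alpha_n\mu_i^{\sigma/2}=a_id^{n-2},\qquad U_i=U_{\xi_i,\mu_i},\qquad\pi_i=\pi((\cdot-\xi_i)/\mu_i).
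\]
Then $\mu_i/d\to0$ and $d^{-2}U_i(z_j+dy)=a_i((\mu_i/d)^2+|y-y_i|^2)^{-\sigma/2}$. Let $\hat B^1,\hat B^2$ be the balls of radius $\rho/2$ centered at $\pm\rho\,\mathsf e_k$, and let $B^i=z_j+d\hat B^i$. Fix a cutoff $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $z$. Let $E\in\mathcal K_j$ and $\|\varphi_i\|_{W^{4,q}(\Sn)}\le\eta_j$, where $\eta_j\to0$ is chosen below. Put
\[
\psi_i=U_i(1+\varphi_i\circ\pi_i),\quad\psi=\psi_1+\psi_2,\quad u=v_j(E)+\chi\psi,\quad w=d^{-2}u(z_j+d\,\cdot).
\]
By \eqref{well}, $w=w_\theta+o(1)$ in $C^3$ near the spheres $\partial\hat B^i$. All estimates below are uniform in the unknowns $(E,\varphi_1,\varphi_2,\theta)$.

\emph{Step 2: the inner and outer problems.} Define
\[
N_i=\big(1_{B^i}f(u/U_i)\big)\circ\pi_i^{-1}-1-p\varphi_i .
\]
On $B^i$ we have $|u-\psi_i|\le Cd^2$. The ratio $d^2/U_i$ is bounded on $B^i$, and, viewed on $\Sn$, it tends to zero locally uniformly away from the pole. Thus $\|N_i\|_{L^q}\le C\eta_j^2+o(1)$, with $o(1)$ independent of $\eta_j$. Let $\varphi_i^+$, orthogonal to the $\omega_l$, and $c_i\in\R^{n+1}$ solve
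\[
(\mathsf P-p)\varphi_i^+=N_i+c_i\cdot\omega .
\]
If $\eta_j\to0$ slowly enough, then $\|\varphi_i^+\|_{W^{4,q}}\le\eta_j$. Next put
\[
E^+=1_{M\setminus(B^1\cup B^2)}f(u)-f(v_j(E))-[\Delta^2,\chi]\psi .
\]
This function vanishes outside $D$. Let $\varrho=d+|x-z_j|$. In $D$ we have $|v_j(E)|\le C\varrho^2$, and outside the balls $B^i$ we have $\psi\le Cd^{n-2}\varrho^{-\sigma}\le C\varrho^2$. Therefore
\[
|E^+|\le C\big(d^{2p}+\varrho^{2p-2}d^{n-2}\varrho^{-\sigma}+d^{n-2}\big)\le C(d^{2p}+d^{n-2}),
\]
and $E^+\in\mathcal K_j$ for large $j$.

\emph{Step 3: the balancing conditions.} Let $X_0=y\cdot\nabla+\frac\sigma2$ and $X_l=\partial_l$ for $1\le l\le n$. By the Pohozaev identities, $(\Delta^2w-d^{2p+2}f(w))X_lw$ is the divergence of a vector field. This field is a quadratic form in the derivatives of $w$ of order at most three, plus a term proportional to $d^{2p+2}|w|^{p+1}$. Let $\mathcal P\in\R^{2n+2}$ be the list of fluxes of these fields through $\partial\hat B^1$ and $\partial\hat B^2$. Then $\mathcal P=\mathcal P_0(\theta)+o(1)$, where $\mathcal P_0(\theta)$ is the flux of the quadratic part at $w_\theta$.

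To compute $\mathcal P_0$, write $w_\theta=a_i|y-y_i|^{-\sigma}+H_i$. The flux of $H_i$ vanishes because $H_i$ is biharmonic in $\hat B^i$. For translations and for the dilation centered at $y_i$, the flux of $|y-y_i|^{-\sigma}$ through spheres about $y_i$ is both independent of the radius and homogeneous of negative degree in it. So it vanishes too. The cross terms give
\[
\mathcal P_0(\theta)_{i,l}=\gamma_n^{-1}a_i(X_lH_i)(y_i).
\]
This is an invertible linear transform of $\nabla J(\theta)$. By Lemma \ref{pair}, $\theta^k$ is a nondegenerate zero of $\mathcal P_0$. If $\eta_j'\to0$ slowly enough, then $|\theta-\theta^k|\le\eta_j'$ implies that $\theta^+=\theta-D\mathcal P_0(\theta^k)^{-1}\mathcal P$ satisfies the same inequality.

\emph{Step 4: existence.} The map $(E,\varphi_1,\varphi_2,\theta)\mapsto(E^+,\varphi_1^+,\varphi_2^+,\theta^+)$ preserves a closed convex subset of $L^\infty\times C^3\times C^3\times\R^{2n+2}$. It depends continuously on $(v_j(E),\varphi_i,\theta)$, and $E^+$ involves $v_j(E)$ only through its $C^0$ values. Since $v_j(E)$ is bounded in $C^3$, the image is precompact. Schauder's theorem gives a fixed point, at which $\mathcal P=0$ and, by \eqref{sphere},
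\[
P_{g_j(E)}u=f(u)+\chi\sum_iU_i^p(c_i\cdot\omega)\circ\pi_i .
\]
Let $X$ be $\mu_i\partial_l$ or $(x-\xi_i)\cdot\nabla+\frac\sigma2$. As $\mathcal P=0$, the last sum is orthogonal to $Xu$ on $B^i$. There $Xu=XU_i+O(\eta_jU_i+d^2)$, and the functions $XU_i$ are nonzero multiples of the $U_i\,\omega_l\circ\pi_i$. Also $\int_{B^i}d^2U_i^p\to0$ and $\int_{B^i}U_{3-i}^pU_i\to0$. So the linear system satisfied by $(c_1,c_2)$ converges to an invertible diagonal one. Hence $c_1=c_2=0$, and $u_j=u$ solves \eqref{eq}.

\emph{Step 5: properties (a)--(c).} For large $K$, uniform convexity and \eqref{well} give $v_j(E_j)>0$ on $\overline D\setminus D_j$, while $\psi>0$. On $D_j$, positivity follows from $\inf w_{\theta^k}>0$ and the formula for $U_i$ in Step 1. Fatou's lemma, applied at the two bubbles and away from $z$, gives (b).

Outside the balls $B^i$ we have $\psi\le Cd^2$, which gives the first part of (c). On $B^i$ the ratio $u_j/U_i$ is bounded, and it tends to $1$ at the scale $\mu_i$. By dominated convergence,
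\[
\int_{B^i}f(u_j)=(1+o(1))\int_{\R^n}U_i^p=(\gamma_n^{-1}a+o(1))d^{n-2}.
\]
The rest of $D_j$ contributes $O(d^{n+2p})$. Now (c) follows from \eqref{theta}.

\emph{Step 6: nondegeneracy.} Suppose that, along a subsequence, the linearized operator at $u_j$ has a kernel element $\phi_j\ne0$. Redefine $\varrho=\mu_1+\dist(x,\{\xi_1,\xi_2\})$, and put
\[
\mathcal W=(\varrho/d)^{5/2-n}+(\varrho/d)^{-1/2}.
\]
Normalize $\max|\phi_j|/\mathcal W=1$, attained at $x_j$. Rescale by $\varrho_j=\varrho(x_j)$ and divide by $\mathcal W(x_j)$. Since $\varrho^4f'(u_j)\le C(\varrho^4+\mu_1^4\varrho^{-4})$, a subsequence converges in $C^3_{\rm loc}$, away from at most two points, to a limit $\phi\ne0$. There are four cases.

If $\varrho_j\sim\mu_1$, then $\Delta^2\phi=pU^{p-1}\phi$ and $|\phi|\le C(1+|y|)^{5/2-n}$. By \eqref{sphere}, $\phi/U$ is a combination of the $\omega_l$. It vanishes at the pole to order greater than one, so it is zero.

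If $\mu_1\ll\varrho_j\ll d$ or $d\ll\varrho_j\ll1$, then $\phi$ is biharmonic on $\R^n\setminus\{0\}$ and bounded by $C|y|^{5/2-n}$ or by $C|y|^{-1/2}$. Its spherical harmonic coefficients are sums of integer powers of $|y|$, so they vanish.

If $\varrho_j\sim1$, then $(P_{g_*}-f'(v_*))\phi=0$ away from $z$, and $|\phi|\le C\dist(x,z)^{-1/2}$. The singularity is removable because $\frac12<n-4$, and $v_*$ is nondegenerate. So $\phi=0$.

If $\varrho_j\sim d$, use the variable $y=(x-z_j)/d$. Then $\phi$ is biharmonic away from $y_1,y_2$, decays at infinity, and is $O(|y-y_i|^{5/2-n})$ near $y_i$. So $\phi$ is a combination of the functions $|y-y_i|^{-\sigma}$ and their first derivatives. That is, $\phi$ is the derivative of $w_\theta$ at $\theta^k$ in some direction $\dot\theta$. Since $u_j$ solves the equation and $\phi_j$ solves its linearization, the derivative of each flux at $u_j$ in the direction $\phi_j$ is zero. In the limit, $D\mathcal P_0(\theta^k)\dot\theta=0$, and so $\phi=0$.

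Each case is contradictory.
\end{proof}

\section{Solutions with a degenerate zero}\label{s4}

We write $x=(x',t)\in\R^{n-1}\times\R$ and $\Pi=\{t=0\}$. For $\delta>0$, let $V=V_\delta(t)$ be the even solution, near $t=0$, of $V''''=f(V)$ with $V(0)=0$ and $V''(0)=\delta$. Then $V\ge\delta t^2/2$ and $V-\delta t^2/2=O(|t|^{2p+4})$, with the corresponding bounds on four derivatives.

\begin{definition}\label{def}
Let $m\ge6$ be even. A \emph{contact triple of order $m$} is a triple $(g,\Lambda,v)$ with the following properties.
\begin{enumerate}
\item[(a)] The metric $g$ is smooth, and Euclidean in coordinates $x$ centered at a point $o$. The function $\Lambda$ is bounded and nonnegative. The function $v\in W^{4,q}$ solves $(P_g-\Lambda)v=f(v)$, and $P_g-\Lambda-f'(v)$ is invertible.
\item[(b)] $v>0$ on $M\setminus\{o\}$.
\item[(c)] For some $\delta>0$ and some homogeneous biharmonic polynomial $b$ of degree $m$ which is positive on $\Pi\setminus\{0\}$,
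\[
v=V(t)+b(x)+o(|x|^m),\qquad\Delta^2(v-V)=o(|x|^{m-4})\qquad\text{as }x\to0 .
\]
\end{enumerate}
\end{definition}

For large $K$ we have $Kt^2|x|^{m-2}+b\ge c|x|^m$, by compactness of the unit sphere. Hence
\begin{equation}\label{lower}
v\ge c\dist(x,o)^m\quad\text{on }M.
\end{equation}
For even $k$, let $b_k$ be the homogeneous harmonic polynomial which is even in $t$ and equals $|x'|^k$ on $\Pi$.

\begin{proposition}\label{start}
Let $g_0\in\mathcal M^+$, and suppose that $P_{g_0}$ does not satisfy the maximum principle. Then there are contact triples $(g,\Lambda,v)$ of order $6$ with $g$ arbitrarily $C^{1,\alpha}$-close to $g_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a supersolution with a zero.} Take $u_0>0$ with $P_{g_0}u_0>0$, and $u_1$ with $P_{g_0}u_1\ge0$ and $\min u_1<0$. For some $s>0$, the function $v=u_0+su_1$ is nonnegative and vanishes at a point $o$. Add a small nonnegative function which vanishes only at $o$, nondegenerately. Then $P_{g_0}v>0$, $v>0$ off $o$, and $A=\nabla^2v(o)>0$. Choose normal coordinates at $o$ in which $A$ is diagonal, with entries $A_1\le\dots\le A_n$.

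For an even Schwartz function $\nu\ge0$ put $\Theta=\Phi*\nu-(\Phi*\nu)(0)$. This function is bounded, $|\partial^k\Theta|\le C(1+|y|)^{4-n-k}$ for $k\ge1$, and
\begin{equation}\label{hess}
\nabla^2\Theta(0)=(n-2)S-(\tr S)I,\qquad S=\sigma\gamma_n\int\nu(y)|y|^{-n}\,y\otimes y\,dy .
\end{equation}
Let $\Theta_r=\zeta r^2\Theta(x/r)$, where $\zeta$ is a fixed cutoff in the chart, equal to $1$ near $o$. In normal coordinates, the coefficients of $P_{g_0}-\Delta^2$ of orders four and three are $O(|x|^2)$ and $O(|x|)$. Hence
\[
P_{g_0}\Theta_r=\zeta r^{-2}\nu(x/r)+O\big(r/(r+|x|)\big).
\]
For large fixed $K$, the error is absorbed by $P_{g_0}v$ where $|x|\ge Kr$. Where $|x|\le Kr$ and $\nu(x/r)$ is bounded below, it is absorbed by the first term. So for small $r$ we have $P_{g_0}(v+\Theta_r)>0$ on $M$ if $\nu>0$ everywhere, and on $M\setminus B_{2r}$ if $\nu>0$ on $\{|y|\ge2\}$.

\emph{Step 2: adjusting the Hessian.} The matrices $S$ given by positive $\nu$ form a convex cone. It is dense among nonnegative matrices, so it contains all positive definite ones. Choose $\nu_0>0$, with associated function $\Theta_0$, so that
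\[
(n-2)S=\operatorname{diag}(A_{n-1}+\epsilon-A_1,\ \dots,\ A_{n-1}+\epsilon-A_{n-1},\ 2\epsilon).
\]
By \eqref{hess}, $A'=\nabla^2\Theta_0(0)$ satisfies $A+A'=\kappa I+\lambda e_n\otimes e_n$, where
\[
\lambda=A_n-A_{n-1}+\epsilon,\qquad\kappa=\frac{A_1+\dots+A_{n-2}-3\epsilon}{n-2}.
\]
Both are positive for small $\epsilon>0$. Now let $\Theta(y)=\frac1N\sum_{k=1}^N4^{-k}\Theta_0(2^ky)$, which also comes from a positive $\nu$ and has Hessian $A'$ at $0$. Since $\Theta_0$ is bounded and equals $\frac12y^TA'y+O(|y|^4)$, we have
\[
\Theta(y)=\tfrac12\tau(y)\,y^TA'y+O(|y|^2/N)\qquad\text{with }\tau(y)\in[0,1].
\]
Both $A$ and $A+A'$ are positive definite, so $\frac12y^TAy+\Theta\ge c|y|^2$ for large $N$. Replace $v$ by $v+\Theta_r$ with $r$ small. We still have $P_{g_0}v>0$ and $v>0$ off $o$, and now
\[
v=\tfrac\lambda2t^2+\tfrac\kappa2|x|^2+O(|x|^3).
\]

\emph{Step 3: removing the radial part.} Take a new, radial $\nu$ which vanishes on $\overline B_1$ and is positive elsewhere. By \eqref{hess}, $\Theta$ is a negative multiple of $|y|^2$ in $B_1$. Normalize $\nu$ so that $\Upsilon=\frac\kappa2|y|^2+\Theta$ vanishes there. Integrating $\Delta^2\Upsilon=\nu$ radially shows that $\Upsilon\ge0$, and that $\Upsilon\ge c|y|^2$ for $|y|\ge2$. Let $g=g^r$ and $\chi$ be as in \eqref{flat}, and put
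\[
w=v+\Theta_r+\chi(x/r)\big(\tfrac\lambda2t^2+\tfrac\kappa2|x|^2+\mathsf p-v\big),\qquad\mathsf p=b_6+|t|^{2p+4}+|x|^{10}.
\]
On $B_{2r}$ we have $w=\frac\lambda2t^2+\mathsf p+r^2\Upsilon(x/r)$ and $P_gw=\Delta^2\mathsf p+r^{-2}\nu(x/r)$. On $B_{3r}\setminus B_{2r}$ we have $P_gw=r^{-2}\nu(x/r)+O(1/r)$. Outside $B_{3r}$, Step 1 applies. Moreover $w\ge r^2\Upsilon(x/r)-C|x|^3$ for $x\notin B_{2r}$ near $o$, and $w=v+O(r^2)$ on $M$. So for small $r$ both $w$ and $P_gw$ are positive off $o$.

Near $o$, these two functions are comparable to $t^2+|x|^6$ and $|t|^{2p}+|x|^6$ respectively. Hence $cw^p\le P_gw\le Cw$ on $M$.

\emph{Step 4: scaling.} For small $\tau>0$ put $v=\tau w$ and $\Lambda=P_gw/w-\tau^{p-1}w^{p-1}$. Then $\Lambda$ is bounded and nonnegative, and $(P_g-\Lambda)v=f(v)$. Condition (c) holds with $\delta=\tau\lambda$ and $b=\tau b_6$, because $p>1$. The linearized operator is
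\[
P_g-P_gw/w-\varsigma w^{p-1},\qquad\varsigma=(p-1)\tau^{p-1}.
\]
It is injective for nonreal $\varsigma$. By analytic Fredholm theory it is invertible for $\varsigma$ outside a discrete subset of $\mathbb C$, and hence for all small $\tau>0$.
\end{proof}

\section{Raising the order of contact}\label{s5}

\subsection{Linear deformations in \texorpdfstring{$\R^n$}{Rn}}

For a trace-free symmetric tensor $h$ on $\R^n$ define
\[
\Gamma h=\frac d{d\epsilon}\Big|_{\epsilon=0}P_{\exp(\epsilon h)}(\delta t^2/2).
\]
We call $(\Psi,h)$ a \emph{Jacobi pair} if both are smooth, $h$ is trace-free with compact support, and $\Delta^2\Psi+\Gamma h=0$. A \emph{tangential tensor} is a trace-free symmetric $(n-1)\times(n-1)$ matrix $S$ of smooth functions. We write $\dv^2S=\sum_{i,j<n}\partial_i\partial_jS_{ij}$.

\begin{lemma}\label{jacobi}
Let $S$ be a tangential tensor on $\R^n$ such that $\Delta^2S$ has compact support $K$. Then there is a Jacobi pair $(\dv^2S,h)$ with $h$ supported in $K$.
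\end{lemma}

\begin{proof}
We may assume $\delta=1$. Let $\mathcal R$ be the space of functions $\dv^2S$, with $S$ now an arbitrary tangential tensor supported in $K$. Let $\mathcal S$ be the image under $\Gamma$ of the trace-free tensors supported in $K$. It suffices to show that $\mathcal R\subset\mathcal S$. Note that $\mathcal R$ is preserved by $\partial_t$, by $\Delta$ and by multiplication by $t$.

At the Euclidean metric, the variations in a trace-free direction $h$ are
\[
\dot\Delta u=-\partial_i(h_{ij}\partial_ju),\quad2\dot\Ric_{ij}=\partial_i\partial_kh_{kj}+\partial_j\partial_kh_{ki}-\Delta h_{ij},\quad\dot R=\partial_i\partial_jh_{ij},\quad\dot Q=-\frac{\Delta\dot R}{2(n-1)}.
\]
Let $\rho=\dv^2S\in\mathcal R$. With $i,j,k<n$ and $\Delta'$ the Laplacian in $x'$, define $h_{nn}=\rho$, $h_{in}=-\partial_t\partial_jS_{ij}$ and
\[
h_{ij}=\partial_t^2S_{ij}+\frac1{n-3}\big(\partial_i\partial_kS_{kj}+\partial_j\partial_kS_{ki}-\Delta'S_{ij}-\rho\delta_{ij}\big).
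\]
This tensor is trace-free and divergence-free, so $\Gamma h=-\frac n{n-2}\Delta\rho$. Thus $\Delta\mathcal R\subset\mathcal S$. Taking instead $h=S$, extended by $h_{in}=h_{nn}=0$, we get
\[
\Gamma h=\frac{6-n}{2(n-1)}t\partial_t\rho-b(n)\rho-\frac{\sigma}{8(n-1)}t^2\Delta\rho=\frac{\mathcal T\rho}{n-1}-\frac{\sigma}{8(n-1)}\Delta(t^2\rho),
\]
where $\mathcal T=t\partial_t-\kappa$ and $\kappa=\frac n4+\frac2{n-2}$. Thus $\mathcal T\mathcal R\subset\mathcal S$. The identities
\[
2\partial_t^2\rho=\Delta\mathcal T\rho-\mathcal T\Delta\rho,\qquad(\kappa+2)\partial_t\rho=\partial_t^2(t\rho)-\mathcal T\partial_t\rho,\qquad(\kappa+1)\rho=\partial_t(t\rho)-\mathcal T\rho
\]
show in turn that $\partial_t^2\mathcal R$, $\partial_t\mathcal R$ and $\mathcal R$ lie in $\mathcal S$.
\end{proof}

Every biharmonic polynomial $\beta$ equals $\partial_1\partial_2\Sigma$ for a biharmonic polynomial $\Sigma$. Indeed, an antiderivative in $x_1$ can be made biharmonic by subtracting a polynomial independent of $x_1$, and likewise for $x_2$. Also $\partial_1\partial_2\Sigma=\dv^2S$ when $S_{12}=S_{21}=\Sigma/2$ and the other entries vanish. Cutting off $\Sigma$, we obtain Jacobi pairs $(\Psi_\beta,h_\beta)$ supported in $B_2$, with $\Psi_\beta=\beta$ and $h_\beta=0$ on $B_1$. We choose them linear in $\beta$. Let $e=5e_1$, and let $(\Psi_*,h_*)$ be the translate by $e$ of the pair for $\beta=1$.

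Fix $0<\lambda_1<\dots<\lambda_{n-1}$ with $\lambda_1>\vartheta\lambda_2$, and put $\mathsf q(y)=\frac12\sum_{i<n}\lambda_i(y-e)_i^2$.

\begin{lemma}\label{model}
Let $b$ be as in Definition \ref{def}. There is a Jacobi pair $(\Psi,h)$ such that $h=0$ on $B_1\cup B_1(e)$, $\Psi>0$ on $\Pi\setminus\{0,e\}$, and
\[
\Psi=b_{m+2}\text{ on }B_1,\qquad\Psi=\mathsf q\text{ on }B_1(e),\qquad\Psi=b\text{ outside a compact set}.
\]
\end{lemma}

\begin{proof}
Choose a smooth $\Sigma$ which equals a biharmonic polynomial on each of $B_2$, $B_2(e)$ and $\R^n\setminus B_8$, so that $\Psi_0=\partial_1\partial_2\Sigma$ equals $b_{m+2}$, $\mathsf q$ and $b$ on these sets. The domain $\Omega=\Pi\setminus(\overline B_1\cup\overline B_1(e))$ is connected. Let $\varpi$ be a positive smooth function on $\Omega$ which equals $\Psi_0$ outside a compact subset of $\Omega$.

The functions $\varpi^{-1}\dv^2S$, with $S$ tangential and compactly supported in $\Omega$, are dense in $C_0(\Omega)$. To see this, let a finite measure $\nu$ annihilate them. The distribution $\nu/\varpi$ has vanishing trace-free Hessian, so it is a polynomial. Its product with $\varpi$ is integrable and $\varpi$ grows at infinity, so it is zero.

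Hence there is $S$ with $|\Psi_0+\dv^2S-\varpi|<\varpi/2$ on $\Omega$. Extend $S$ to $\R^n$ with a cutoff in $t$, put $\Psi=\Psi_0+\dv^2S$, and apply Lemma \ref{jacobi}.
\end{proof}

\subsection{Creating a well}

Let $(g,\Lambda,v)$ be a contact triple of order $m$. Fix $R>8$ such that $\Psi-b$ and $h$ are supported in $B_{R-1}$. For small $r$ put
\[
B=B_{Rr},\qquad D=B_{r/2}(re),\qquad\Lambda_r=\Lambda1_{M\setminus B}.
\]
Let $\mathcal Y$ be the Banach space of those $E\in W^{-2,q}(M)$ whose restriction to $B$ lies in $L^q(B)$ and vanishes on $B_r$.

\begin{proposition}\label{raise}
There is $s_0>0$ such that the following holds for all small $r$ and some $\epsilon_r>0$. For $|s|\le s_0$ and $\|E\|_{\mathcal Y}\le\epsilon_r$ there are a smooth metric $g(s,E)$ and a function $v(s,E)$ with
\begin{equation}\label{eqE}
(P_{g(s,E)}-\Lambda_r)v(s,E)=f(v(s,E))+E .
\end{equation}
They are Lipschitz in $(s,E)$, with values in $C^k\times W^{2,q}$ for every $k$, and they have these properties.
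\begin{enumerate}
\item[(a)] The metric $g(s,E)$ equals $g$ outside $B_{(R-1)r}$, is Euclidean on $B_r\cup B_r(re)$, and has volume form $dv_g$. As $r\to0$ we have $g(s,E)\to g$ in $C^{m-3}$ and $v(s,E)\to v$ in $C^0$, uniformly in $(s,E)$. The operator $L'=P_{g(s,E)}-\Lambda_r-f'(v(s,E))$ has uniformly bounded inverse.
\item[(b)] $v(s,E)$ is positive on $M\setminus(D\cup\{o\})$ and satisfies Definition \ref{def}(c) with $m+2$ in place of $m$.
\item[(c)] On $\overline D$, the eigenvalues of $\nabla^2v(s,E)$ satisfy $0<A_1<A_2<A_3$ and $A_1>\vartheta A_2$. Moreover $\min_{\overline D}v(-s_0,E)<0<\min_{\overline D}v(s_0,E)$.
\item[(d)] If $\Lambda=0$, the Green function $G$ of $L'$ satisfies $G(o,\cdot)>0$ on $\overline D$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the ansatz.} Put $\epsilon=r^{m-2}$ and $y=x/r$. Let $\chi\in C_c^\infty(B_R)$ equal $1$ on $B_{R-1}$, and let $v_r=v-\chi(y)(v-V-b)$. The function $\hat v_r=r^{-m}(v_r-V)(r\,\cdot)$ equals $b$ on $B_{R-1}$. By Definition \ref{def}(c) and interior estimates, $\hat v_r\to b$ in $W^{4,q}(B_R)$.

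The unknowns are a function $\phi\in C^0(M)$ and a biharmonic polynomial $\beta$ of degree at most $m+1$. With $\hat\phi=\phi(r\,\cdot)$, they range over the Banach space $\mathcal X$ defined by the norm
\[
\|\phi\|_{L^\infty(M)}+\|\hat\phi\|_{W^{4,q}(B_{R-1})}+|\beta|+\sup_{B_1}|y|^{-m-2}|\hat\phi+\beta| .
\]
For $|s|\le1$ set $\mathsf h=h+sh_*+h_\beta$. Let $g'=\exp(\epsilon\mathsf h(y))$ on $B$ and $g'=g$ elsewhere, and put
\[
u=v_r+r^m\big[(\Psi-b+s\Psi_*+\Psi_\beta)(y)+\phi\big],\qquad\hat u=r^{-m}(u-V)(r\,\cdot).
\]
On $B_{R-1}$ we have $\hat u=\Psi+s\Psi_*+\Psi_\beta+\hat\phi$. On $B_1$ this is $b_{m+2}+\beta+\hat\phi$.

Let $L_r=P_g-(\Lambda+f'(v))1_{M\setminus B}$. This operator converges in norm to $P_g-\Lambda-f'(v)$, so it is uniformly invertible. Equation \eqref{eqE} for $(g',u)$ reads $L_r\phi=F+r^{-m}E$. Here, outside $B$,
\[
F=r^{-m}\big(f(v+r^m\phi)-f(v)-f'(v)r^m\phi\big).
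\]
In $B$ we have $F=r^{-4}\hat F(y)$, where, with $\hat V=r^{-2}V(r\,\cdot)$,
\[
\hat F=-\Delta^2\hat v_r+\Big[\Gamma\mathsf h-\epsilon^{-1}(P_{\exp(\epsilon\mathsf h)}-\Delta^2)(\hat V+\epsilon\hat u)\Big]+r^{4-m}\big(f(u)-f(V)\big)(r\,\cdot).
\]

\emph{Step 2: the contraction.} Measure $F$ by
\[
\|F\|_*=\|F\|_{L^\infty(M\setminus B)}+\|\hat F\|_{L^q(B_R)}+\sup_{B_1}|y|^{-m-2}|\hat F| .
\]
On the unit ball of $\mathcal X$, both $\|F\|_*$ and the Lipschitz constant of $(\phi,\beta)\mapsto F$ tend to zero with $r$. Outside $B$, this holds because $f\in C^1$. The first term of $\hat F$ tends to zero in $L^q$ and vanishes on $B_1$. The bracket is supported in $B_{R-1}\setminus B_1$, and it is small by the definition of $\Gamma$, because $\hat V\to\delta t^2/2$ in $C^4$. The last term is $O(r^4|\hat u|)$, and it is Lipschitz in $\hat u$ pointwise, with constant $O(r^4)$.

Let $\phi^+=L_r^{-1}F$. We claim that $\|\phi^+\|_\infty\le C\|F\|_*$, with $C$ independent of $r$. This is clear for $F1_{M\setminus B}$. For the remaining part, take a fixed cutoff $\zeta$ in the Euclidean chart, equal to $1$ near $o$, and let $\phi_0=\zeta\,\Phi*(F1_B)$. Both $\phi_0$ and $L_r\phi_0-F1_B$ are bounded by $C\|\hat F\|_{L^q}$, which proves the claim.

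Now $\Delta^2\hat\phi^+=\hat F$ in $B_R$. Apply Lemma \ref{taylor} with $k=m+2$, and let $-\beta^+$ be the part of $T\hat\phi^+$ of degree at most $m+1$. Together with interior estimates, this gives $\|(\phi^+,\beta^+)\|_{\mathcal X}\le C\|F\|_*$.

For fixed $r$, the same construction applied to $r^{-m}E$ is a bounded linear map $\mathcal Y\to\mathcal X$. Choose $\epsilon_r$ so that this contribution has norm at most $r$. The contraction principle gives a fixed point of norm $o(1)$, which is Lipschitz in $(s,E)$. Set $g(s,E)=g'$ and $v(s,E)=u$. The Lipschitz bound in $W^{2,q}$ follows from the equation. Since $\|g'-g\|_{C^{m-3}}=O(r)$ and $m-3\ge2$, property (a) holds.

\emph{Step 3: properties (b) and (c).} We have $u=v+o(r^m)$ outside $B_{(R-1)r}$, so $u>0$ there by \eqref{lower}. In $B_{R-1}$,
\[
r^{-m}u(ry)\ge\frac{\delta}{2\epsilon}y_n^2+\hat u(y),\qquad\hat u=\Psi+s\Psi_*+o(1)\text{ in }C^3,
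\]
and $\hat u=b_{m+2}+o(1)|y|^{m+2}$ in $B_1$. Choose $s_0\le1$ so that $\Psi+s\Psi_*>0$ on $\Pi\setminus(\{0\}\cup B_{1/2}(e))$ for $|s|\le s_0$. Since $\epsilon\to0$, the positivity in (b) follows by compactness, as for \eqref{lower}.

In $B_r$ we have $\Delta^2(u-V)=f(u)-f(V)=O(|x|^{m+2})$. By Lemma \ref{taylor}, $\hat u$ equals a homogeneous biharmonic polynomial of degree $m+2$ up to $O(|y|^{m+3})$. This polynomial is close to $b_{m+2}$, so it is positive on $\Pi\setminus\{0\}$. This proves (b).

On $B_1(e)$ we have $\Psi+s\Psi_*=\mathsf q+s$. So, on $\overline D$,
\[
\epsilon^{-1}\nabla^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1},V''/\epsilon)+o(1),\qquad r^{-m}\min_{\overline D}u=s+o(1).
\]
This proves (c).

\emph{Step 4: property (d).} Write $G(o,\cdot)=\zeta\Phi+G_1$. On the annulus where $g'\neq g$, we have $(P_{g'}-\Delta^2)\Phi=O(r^{m-2-n})$. As $m\ge6$, this gives $|L'G_1|\le C\dist(x,o)^{4-n}$. Fix $\varsigma\in(\frac n{n-2},\frac n{n-4})$. Then $G_1$ is bounded in $W^{2,\varsigma}$, and hence in a Lebesgue space with exponent greater than $\frac n{n-4}$. So $r^\sigma G_1(r\,\cdot)\to0$ in $L^1(B_1(e))$. By interior estimates, the convergence is uniform on $\overline B_{1/2}(e)$. There $r^\sigma G(o,r\,\cdot)\to\Phi>0$.
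\end{proof}

\begin{corollary}\label{remove}
If $(g,\Lambda,v)$ is a contact triple of order $6$, then there are contact triples $(g',0,v')$ of order $8$ with $g'$ arbitrarily $C^{1,\alpha}$-close to $g$.
\end{corollary}

\begin{proof}
Fix a small $r$, and let $g_j$ be given by Proposition \ref{osc} for $\Lambda_r$ and $B$. The operators $K_j=P_{g_j}-P_g+\Lambda_r$ tend to zero in norm, and their images vanish on $B$. For large $j$, the map $E\mapsto-K_jv(s_0,E)$ is therefore a contraction of the $\epsilon_r$-ball of $\mathcal Y$. Let $E$ be its fixed point and $v'=v(s_0,E)$. Let $g'$ equal $g(s_0,E)$ on $B$ and $g_j$ elsewhere. Then
\[
P_{g'}=P_{g(s_0,E)}-\Lambda_r+K_j,
\]
so $P_{g'}v'=f(v')$. The linearized operator $L'+K_j$ is invertible for large $j$. The remaining conditions follow from Proposition \ref{raise}(b) and (c).
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{step}
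Let $(g,0,v)$ be a contact triple of order $m$, and let $\varepsilon>0$. There are a contact triple $(g',0,v')$ of order $m+2$ and a nondegenerate positive solution $u'$ of \eqref{eq} for $g'$ such that
\[
\|g'-g\|_{C^{m-3}}<\varepsilon,\qquad\min\{\mathcal I(u'),\mathcal I(v')\}\ge\mathcal I(v)+\int_{\R^n}U^{p+1}.
\]
\end{proposition}

\begin{proof}
Fix a small $r$ in Proposition \ref{raise}. Let $s_*$ be the smallest zero of $s\mapsto\min_{\overline D}v(s,0)$ in $[-s_0,s_0]$, and put $g_*=g(s_*,0)$ and $v_*=v(s_*,0)$. The function $v_*$ is nonnegative, and it vanishes exactly at $o$ and at one point $z\in D$. Choose $s_j\uparrow s_*$. The minimum of $v(s_j,0)$ on $\overline D$ is a negative number $-d_j^2\to0$, attained at an interior point $z_j\to z$.

The family $(g(s_j,E),v(s_j,E))$, $E\in\mathcal K_j$, satisfies the hypotheses of Section \ref{s3}. Indeed, $\|v(s_j,E)-v(s_j,0)\|_{C^1}\le Cd_j^{2+\gamma}$ by the Lipschitz bound. Also $v(s_j,E)$ is bounded in $W^{4,q}$ by the equation, which gives continuity and convergence in $C^3$. Apply Proposition \ref{cluster} with $k=2$. We obtain $E_j$, a metric $g_j=g(s_j,E_j)$ and a nondegenerate solution $v_j'$. By Propositions \ref{cluster}(a) and \ref{raise}(b), $(g_j,0,v_j')$ is a contact triple of order $m+2$.

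We now keep $g_j$ fixed. Since $v_*$ is nondegenerate, the implicit function theorem gives, for $E\in\mathcal K_j$, a unique solution $\tilde v_j(E)$ near $v_*$ of $P_{g_j}\tilde v=f(\tilde v)+E$. It is Lipschitz in $E$, uniformly in $j$, and $\tilde v_j(E_j)=v(s_j,E_j)$. So the family $(g_j,\tilde v_j(E))$ also satisfies \eqref{well}, with the same $z_j$ and $d_j$. Proposition \ref{cluster} with $k=1$ gives a second nondegenerate solution $u_j'$ for $g_j$.

It is positive on $\overline D$, and it converges uniformly to $v_*$ outside $D$. It remains to prove that it is positive on a fixed neighborhood of $o$. The function $\phi_j=d_j^{2-n}(u_j'-v_j')$ satisfies
\[
(P_{g_j}-Z_j)\phi_j=d_j^{2-n}1_{D_j}\big(f(u_j')-f(v_j')\big),\qquad Z_j=1_{M\setminus D_j}\int_0^1f'(\tau u_j'+(1-\tau)v_j')\,d\tau .
\]
By Proposition \ref{cluster}(c), $Z_j\to f'(v_*)$ uniformly. The right-hand side is bounded in $L^1$ and converges as a measure to $\mathsf c\,\delta_z$, where
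\[
\mathsf c=c(n)\big(A_1^{-\sigma/2}-A_2^{-\sigma/2}\big)>0 .
\]
It therefore converges in $W^{-2,\varsigma}$ for $1<\varsigma<\frac n{n-2}$. Hence $\phi_j\to\mathsf c\,G(\cdot,z)$ in $W^{2,\varsigma}$, where $G$ is the Green function of $P_{g_*}-f'(v_*)$. By interior estimates, the convergence is uniform near $o$. Proposition \ref{raise}(d) gives $G(o,z)>0$. So $u_j'>v_j'\ge0$ on a fixed neighborhood of $o$, and $u_j'>0$ on $M$ for large $j$.

Finally, $\mathcal I(v_*)\to\mathcal I(v)$ as $r\to0$. The stated bounds follow from Propositions \ref{raise}(a) and \ref{cluster}(b), taking $r$ small and then $j$ large.
\end{proof}

\section{The \texorpdfstring{$\ell$}{l}-bubbles in dimension \texorpdfstring{$n\ge25$}{n at least 25}}\label{s6}

In this section $n\ge25$. Let $H$ be a trace-free symmetric tensor on $\R^n$ whose entries are polynomials of degree at most $10$. Expand the coefficients of the Paneitz operator as $P_{\exp(\epsilon H)}=\Delta^2+\epsilon P_1+\epsilon^2P_2+\cdots$. Then
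\[
|P_1U_{\xi,\mu}|\le C(1+|y|)^{10-n},\qquad|U_{\xi,\mu}P_2U_{\xi,\mu}|\le C(1+|y|)^{24-2n}.
\]
These bounds lie in $L^{\frac{2n}{n+4}}$ and $L^1$ respectively, because $n\ge25$.

The total $Q$-curvature is stationary at the round metric in trace-free directions, since its gradient is invariant under isometries. Cutting off $H$ at large radii, we get $\int U_{\xi,\mu}P_1U_{\xi,\mu}=0$ for all $(\xi,\mu)$. Differentiating in $(\xi,\mu)$ shows that $P_1U_{\xi,\mu}$ is orthogonal to the kernel of $\Delta^2-pU_{\xi,\mu}^{p-1}$. Let $z_{\xi,\mu}\in\dot H^2(\R^n)$ solve $(\Delta^2-pU_{\xi,\mu}^{p-1})z=-P_1U_{\xi,\mu}$. The reduced energy is
\[
F(\xi,\mu)=\int_{\R^n}\big(U_{\xi,\mu}P_2U_{\xi,\mu}+z_{\xi,\mu}P_1U_{\xi,\mu}\big).
\]
Up to a positive factor, this is the functional of \cite[Section 9]{WZ}, recalled in \cite[Section 5.3]{CS}.

\begin{theorem}[{Wei and Zhao \cite[Proposition 11.6]{WZ}}]\label{wz}
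For every $n\ge25$ there is a tensor $H$ as above for which $F$ has a strict local minimum at $(\xi,\mu)=(0,1)$.
\end{theorem}

\begin{proposition}\label{high}
Suppose that $g$ is Euclidean on a ball and that $P_g$ is invertible. Let $\ell\in\mathbb N$. There are metrics $g'$, arbitrarily close to $g$ in $C^\infty$ and Euclidean on some ball, with the following property. For every smooth $\tilde g$ sufficiently $C^2$-close to $g'$, the equation $P_{\tilde g}u=u_+^p$ has a solution $u\in H^2(M)$ with $\int u_+^{p+1}\ge\frac\ell2\int U^{p+1}$.
\end{proposition}

\begin{proof}
Choose disjoint balls $B_{3\rho}(x_i)$, $1\le i\le\ell$, with closures in the Euclidean region. Let $\chi\in C_c^\infty(B_{3/2})$ be a nonnegative cutoff equal to $1$ on $B_1$. For small $\lambda$ put $\epsilon=\lambda^{41/4}$, and on $B_{3\rho}(x_i)$ replace $g$ by
\[
g'=\exp\Big(\epsilon\,\chi\Big(\frac{x-x_i}{2\rho}\Big)H\Big(\frac{x-x_i}\lambda\Big)\Big).
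\]
Then $g'\to g$ in $C^\infty$ as $\lambda\to0$, and $\lambda^{\sigma/2}=o(\epsilon)$. Let $\mathcal O$ be a closed ball about $(0,1)$ on which $(0,1)$ is the only minimum point of $F$. For $(\xi_i,\mu_i)_i\in\mathcal O^\ell$ put
\[
W=\sum_i\chi\Big(\frac{x-x_i}\rho\Big)U_{x_i+\lambda\xi_i,\lambda\mu_i},\qquad I(u)=\frac12\langle P_{g'}u,u\rangle-\frac1{p+1}\int_Mu_+^{p+1}.
\]
The cutoffs contribute $O(\lambda^{\sigma/2})$ to $I'(W)$ in $L^{\frac{2n}{n+4}}$, and $O(\lambda^\sigma)$ to $I(W)$. On the support of $W$ we have $\epsilon(1+|y|)^{10}\le C$ in the rescaled variables. So the bounds above dominate the Taylor remainders in $\epsilon$. By dominated convergence, $\epsilon^{-1}I'(W)$ is the sum of the rescaled functions $P_1U_{\xi_i,\mu_i}$, up to $o(1)$ in $L^{\frac{2n}{n+4}}$. Likewise
\[
I(W)=\frac{2\ell}n\int U^{p+1}+\frac{\epsilon^2}2\sum_i\int U_{\xi_i,\mu_i}P_2U_{\xi_i,\mu_i}+o(\epsilon^2).
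\]

Let $T\subset H^2$ be spanned by the derivatives of $W$ in the parameters. The form $I''(W)$ is uniformly invertible on $T^\perp$. Otherwise, since $I''(W)$ tends to zero on $T$, there would be unit vectors $\phi\in T^\perp$ with $I''(W)\phi\to0$ in $H^{-2}$ as $\lambda\to0$. Their weak limit on $M$ lies in $\ker P_g=\{0\}$. Their weak limit after rescaling at a bubble lies in the kernel of the linearized operator and is orthogonal to it, so it also vanishes. Hence $W^{p-1}\phi\to0$ in $L^{\frac{2n}{n+4}}$. Thus $P_{g'}\phi\to0$ in $H^{-2}$, which contradicts the invertibility of $P_g$.

The Lyapunov--Schmidt reduction now gives $\phi\in T^\perp$ with $\|\phi\|_{H^2}=O(\epsilon)$ and $I'(W+\phi)=0$ on $T^\perp$. It is $C^1$ in the parameters, and critical points of $I(W+\phi)$ in the parameters give critical points of $I$. We have $I(W+\phi)=I(W)+\frac12I'(W)\phi+o(\epsilon^2)$. After rescaling at $x_i$, the function $\phi/\epsilon$ converges weakly to a choice of $z_{\xi_i,\mu_i}$. Therefore, uniformly on $\mathcal O^\ell$,
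\[
I(W+\phi)=\frac{2\ell}n\int U^{p+1}+\frac{\epsilon^2}2\Big(\sum_iF(\xi_i,\mu_i)+o(1)\Big).
\]
For small $\lambda$, this function is smaller at the center of $\mathcal O^\ell$ than anywhere on the boundary. So it has an interior minimum, which gives a solution $H^2$-close to $W$. Once $\lambda$ is fixed, the reduction and this strict inequality persist under $C^2$-small changes of the metric.
\end{proof}

\section{Proof of the main theorems}\label{s7}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Case (i).} Proposition \ref{start} and Corollary \ref{remove} give a contact triple $(g_1,0,v_1)$ of order $8$ with $\|g_1-g_0\|_{C^{1,\alpha}}<\varepsilon/2$. Iterate Proposition \ref{step}. For $k\ge2$ we get contact triples $(g_k,0,v_k)$ of order $2k+6$, and nondegenerate positive solutions $u_k$ for $g_k$ with $\mathcal I(u_k)\ge(k-1)\int U^{p+1}$. Each $g_k$ has a $C^2$-neighborhood $\mathcal N_k$ in which every smooth metric has a positive solution with $\mathcal I\ge\mathcal I(u_k)/2$.

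At each stage, $\|g_{k+1}-g_k\|_{C^{2k+3}}$ may be taken as small as we wish. We can thus arrange that $g_k$ converges in $C^\infty$ to a metric $g$ which lies in every $\mathcal N_k$ and satisfies $\|g-g_0\|_{C^{1,\alpha}}<\varepsilon$. Then $g\in\mathcal M^\infty$.

\emph{Case (ii).} If $g_0$ is a $C^{1,\alpha}$-limit of metrics in $\mathcal M^+$ which violate the maximum principle, apply case (i). Otherwise, after decreasing $\varepsilon$, the maximum principle holds for all metrics of $\mathcal M^+$ within distance $\varepsilon$ of $g_0$. In particular $P_{g_0}$ is invertible.

Take $u_0>0$ with $P_{g_0}u_0>0$, and let $g^r$ be as in \eqref{flat}. For small $r$, the operator $P_{g^r}$ is invertible, and $P_{g^r}^{-1}P_{g_0}u_0$ is uniformly close to $u_0$. So $g^r\in\mathcal M^+$. By the same argument, the metrics of $\mathcal M^+$ with invertible Paneitz operator form a $C^2$-open set.

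Starting from $g^r$, apply Proposition \ref{high} with $\ell=1,2,\dots$, and pass to the limit as in case (i). We obtain a smooth $g\in\mathcal M^+$ with $\|g-g_0\|_{C^{1,\alpha}}<\varepsilon$, for which $P_gu=u_+^p$ has solutions with $\int u_+^{p+1}$ arbitrarily large. These lie in $W^{4,q}$ by the usual regularity argument, in which $u_+^{p-1}$ is split into a bounded part and a part small in $L^{n/4}$. They are positive by Lemma \ref{strong}. Hence $g\in\mathcal M^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{thmA}(i) to the metric of Proposition \ref{every}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Let $g_j\to g_0$ in $C^1$. After multiplying all metrics by one conformal factor, we may assume $R_{g_0}>0$. If $Y_4(M,g_0)<0$, we may also assume $Q_{g_0}<0$, by \cite[Theorem 0.1]{Ha}.

We can write $R_{g_j}-R_{g_0}=\dv Z_j+\zeta_j$ with $Z_j,\zeta_j\to0$ uniformly. So the conformal Laplacians $L_{g_j}=-\frac{4(n-1)}{n-2}\Delta_{g_j}+R_{g_j}$ converge in norm as operators from $W^{1,q}$ to $W^{-1,q}$. The solutions of $L_{g_j}u_j=R_{g_0}$ therefore tend to $1$ in $W^{1,q}$. The metrics $\tilde g_j=u_j^{4/(n-2)}g_j$ converge to $g_0$ in $W^{1,q}$, and $R_{\tilde g_j}\to R_{g_0}$ uniformly. In particular $Y(M,g_j)>0$ for large $j$.

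Suppose that $n\le24$ and $\mathfrak M_{g_j}\ne\emptyset$. By \cite[Theorem 1.1]{GKW1}, either $\mathfrak M_{g_j}$ is compact or $[g_j]$ is the round class. In the second case all its elements have the same volume \cite{Lin}. So $g_j\notin\mathcal M^\infty$.

Suppose that $Y_4(M,g_0)<0$. The tensors $\Ric_{\tilde g_j}$ converge to $\Ric_{g_0}$ as distributions. Lower semicontinuity of the $L^2$ norm gives
\[
\limsup_{j\to\infty}\int_MQ_{\tilde g_j}dv_{\tilde g_j}\le\int_MQ_{g_0}dv_{g_0}<0 .
\]
Thus $Y_4(M,g_j)<0$ for large $j$, and by \cite{Ha} the class $[g_j]$ contains a metric of negative $Q$-curvature. Integrating \eqref{eq} in that metric shows that it has no positive solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. 21 (2008), 951--979.

\bibitem{BM} S. Brendle and F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. 81 (2009), 225--250.

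\bibitem{Bu} G. A. Burnett, \emph{The high-frequency limit in general relativity}, J. Math. Phys. 30 (1989), 90--96.

\bibitem{CS} R. Caju and A. Silva Santos, \emph{Multiple blow-up phenomena for $Q$-curvature in high dimensions}, arXiv:2512.13811.

\bibitem{Co} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000), 137--189.

\bibitem{GKW1} L. Gong, S. Kim and J. Wei, \emph{Compactness and non-compactness theorems of the fourth- and sixth-order constant $Q$-curvature problems}, arXiv:2502.14237.

\bibitem{GKW2} L. Gong, S. Kim and J. Wei, \emph{Noncompactness for the constant $Q_{2N}$-curvature problem}, arXiv:2610.07992.

\bibitem{GKW3} L. Gong, S. Kim and J. Wei, \emph{An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem}, arXiv:2611.06551.

\bibitem{GL} L. Gong and Y. Y. Li, \emph{Conformal metrics of constant scalar curvature with unbounded volumes}, arXiv:2406.06898.

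\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{GHL} M. J. Gursky, F. Hang and Y.-J. Lin, \emph{Riemannian manifolds with positive Yamabe invariant and Paneitz operator}, Int. Math. Res. Not. (2016), 1348--1367.

\bibitem{GM} M. J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.

\bibitem{Ha} F. Hang, \emph{A remark on the fourth order $Q$ curvature on manifolds with dimension at least 5}, arXiv:2608.30073.

\bibitem{HY} F. Hang and P. C. Yang, \emph{$Q$-curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. 69 (2016), 1452--1491.

\bibitem{Hi} M. W. Hirsch, \emph{The imbedding of bounding manifolds in euclidean space}, Ann. of Math. 74 (1961), 494--497.

\bibitem{KMS} M. A. Khuri, F. C. Marques and R. M. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. 81 (2009), 143--196.

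\bibitem{Li} M. Li, \emph{On the positivity of Yamabe invariant and Paneitz operator}, arXiv:2608.09279.

\bibitem{LX} Y. Y. Li and J. Xiong, \emph{Compactness of conformal metrics with constant $Q$-curvature. I}, Adv. Math. 345 (2019), 116--160.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{Lo} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999), 385--407.

\bibitem{Ma} F. C. Marques, \emph{Compactness and non-compactness for Yamabe-type problems}, in Contributions to Nonlinear Elliptic Equations and Systems, Birkh\"auser, 2015.

\bibitem{PV} A. Pistoia and G. Vaira, \emph{Clustering phenomena for linear perturbation of the Yamabe equation}, in Partial Differential Equations Arising from Physics and Geometry, Cambridge Univ. Press, 2019.

\bibitem{WYY} J. Wei, H. Yang and R. Yang, \emph{Failure of superharmonicity near an isolated singularity of the critical biharmonic equation}, arXiv:2611.05998.

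\bibitem{WZ} J. Wei and C. Zhao, \emph{Non-compactness of the prescribed $Q$-curvature problem in large dimensions}, Calc. Var. Partial Differential Equations 46 (2013), 123--164.

\end{thebibliography}

\end{document}
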